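# Automorphism gadgets and the full logical Clifford group in high-rate homological product codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Homological product codes inherit logical gates from the symmetries of their input codes. Berthusen, Gullans, Hong, Mudassar and Tan asked whether such automorphism gadgets, with transversal and fold-transversal gates, can generate the full logical Clifford group of a high-rate LDPC family. We show that they can. For every $\varepsilon>0$ we construct LDPC stabilizer codes on $N$ qubits, with rate at least $1-\varepsilon$ and distance $\Theta(\sqrt N)$, whose logical Clifford group is generated by a bounded number of gates. Each generator is one layer of one- and two-qubit gates followed by a qubit permutation. Any one- or two-qubit logical Clifford gate takes $O(\log N)$ generators, and any logical Clifford operation takes depth $O(N)$ on a fixed bounded-degree graph. Both bounds are optimal up to constants in their respective models. The closest earlier constant-rate construction has unbounded check weight and distance $N^{o(1)}$.

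## 1 Introduction

Quantum low-density parity-check (LDPC) codes can store many logical qubits at constant cost per qubit, but acting on those qubits individually is difficult. Shallow unitary circuits that preserve the code are attractive for this purpose, because they need no measurements and spread errors little.

Berthusen et al. [1] showed how to obtain such circuits for homological product codes [2, 3]. If the two inputs have logical symmetry groups $\mathcal A_1$ and $\mathcal A_2$, then the product has *automorphism gadgets* realizing $\mathcal A_1\times\mathcal A_2$. For the high-rate LDPC inputs they survey, these groups are small. Their Open Problem 2 asks for an LDPC homological product family with a growing number of logical qubits whose full Clifford group is generated by transversal gates, fold-transversal gates and constant-depth automorphism gadgets. We solve this problem at constant rate and polynomial distance.

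The idea is classical. In a good code of length $n$, a gate controlled by one logical bit must flip $\Theta(n)$ physical bits. To do so in constant depth, it helps to store $\Theta(n)$ copies of the control. We can afford this for a bounded number of logical bits, which we call *ports*. We also store copies of the other logical bits, in numbers that decay geometrically with their distance from a port in the Cayley graph of the code's symmetry group. The total cost is $O(n)$. A generator of the group changes each number of copies by only a constant factor, so it still has a constant-depth implementation. The symmetry can then bring any logical bit to a port in $O(\log n)$ steps.

### 1.1 Related works

Several families are known whose full Clifford group is generated by transversal gates, fold-transversal gates and permutations. The closest to ours is the PRISM family of Matsuura, Chin, Kiryu and Fukui [4], which is built from Steinberg modules. None of the earlier families below has stabilizer generators of bounded weight.

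| Family | Rate | Distance | Stabilizer weight |
|---|---|---|---|
| SHYPS subsystem codes [5] | $\Theta(\log^2N/N)$ | $\Theta(\sqrt N)$ | $\Theta(\sqrt N)$ |
| Quantum Reed–Muller [6] | $\Theta(1/\sqrt{\log N})$ | $\sqrt N$ | $\Theta(\sqrt N)$ |
| PRISM [4] | $\Theta(1)$ | $N^{o(1)}$ | $(\log N)^{1/2-o(1)}$ |
| This work | $\ge1-\varepsilon$ | $\Theta(\sqrt N)$ | $O(1)$ |

Holmes [7] and Albert [8] give further examples. As in those two papers, we let a fold-transversal gate use any pairing of the qubits. This is broader than the original definition through a $ZX$-duality [9].

Addressable constant-depth gates are known for some translation-invariant codes [10], and addressable diagonal gates are known for good quantum LDPC codes [11]. With measurements and ancillary blocks, Golowich, Chang and Zhu [12] obtain targeted Clifford gates on constant-rate codes at constant overhead. Our gates are unitary.

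We use several existing ideas. The Hadamard and phase gates of a symmetric product come from [9, 13], and their combination with automorphisms appears in [4, 5]. Gates from sparse chain maps are developed in [14, 15]. Our copies are stored in iterated mapping cylinders, which are related to the cones used in weight reduction [16]. Moving them by shallow circuits and permutations is inspired by the constant-depth braiding of Zhu, Lavasani and Barkeshli [17].

### 1.2 Summary of results

A *one-layer gate* is a layer of one- and two-qubit Clifford gates on disjoint qubits, followed by a qubit permutation, that preserves the stabilizer group. We specify Clifford gates up to Pauli operators, since logical Paulis are transversal. Constants may depend on $\varepsilon$.

**Theorem 1.1 (Full logical Clifford group).** *For every $\varepsilon>0$ there is an infinite family of $[\![N,K,d]\!]$ LDPC homological product codes, without gauge qubits, with $K\ge(1-\varepsilon)N$ and $d=\Theta(\sqrt N)$. Each code has a set $\mathcal X$ of $O(1)$ one-layer gates, consisting of automorphism gadgets and fold-transversal gates, that generates its full logical Clifford group. Every one- or two-qubit logical Clifford gate, on any chosen logical qubits, is a word of length $O(\log N)$ in $\mathcal X$.*

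The remaining theorems concern the same codes. Their input complex has $k=\sqrt K$ logical bits, and the inherited group is as large as it can be.

**Theorem 1.2 (Inherited automorphism gadgets).** *The automorphism gadgets in $\mathcal X$ generate the logical group $\mathrm{GL}_k(\mathbb F_2)\times\mathrm{GL}_k(\mathbb F_2)$.*

**Theorem 1.3 (Compilation).** *Each code has a fixed bounded-degree graph on its $N$ qubits on which every logical Clifford operation has a circuit of depth $O(K)$. The circuit is a sequence of bounded-depth steps, each of which preserves the code.*

The automorphism gadgets that permute logical qubits are called *moves*.

**Theorem 1.4 (Effective distance).** *Suppose that permutations do not spread errors. Every gate in $\mathcal X$ has effective distance at least $d/2$, and every step in Theorem 1.3 has effective distance $\Omega(d)$. Any sequence of moves and fold Hadamard gates, of any length, has effective distance at least $(1-\varepsilon)d$.*

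### 1.3 Discussion and outlook

Our gadgets are those of [1, Sec. 4.3], which lift automorphisms of three-term input complexes. They are generally not pure permutations of the input bits. Section 3 recalls why pure permutations cannot give Theorem 1.2.

The result is asymptotic, and its constants are very large. The count $N$ includes every qubit used by the gates, among them some that hold a fixed stabilizer state. Our depths exclude error correction between steps, and we do not claim single-shot correction.

**Open Problem 1.** *Can Theorem 1.1 hold with linear distance, or with single-shot error correction between the gates?*

Our notation also gives a short observation on the first open problem of [1], which we do not otherwise address. That problem is linked there to the conjecture of Zeng and Pryadko [18] that distances multiply under the homological product. In the product of a complex with its transpose (Section 2.2), the identity matrix is a nontrivial logical operator whenever the complex has cohomology. For the $[\![23,1,7]\!]$ Golay code with independent checks, its weight is $11+23+11=45<7^2$, so that conjecture fails. A similar operator appears for single-sector products in [3].

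### 1.4 Outline

Section 2 fixes notation, and Section 3 gives lower bounds. Section 4 turns chain maps into logical gates, and Section 5 constructs the input complex. Section 6 proves Theorems 1.1–1.3, and Section 7 proves Theorem 1.4.

## 2 Preliminaries

### 2.1 Notation and chain complexes

All linear algebra is over $\mathbb F_2$. A quantity is *bounded* if it is bounded along the code family. A matrix is *sparse* if its row and column weights are bounded. It is a *partial permutation* if those weights are at most one.

A *complex* is a space $E=E^0\oplus E^1\oplus E^2$ with a basis of *cells* and a matrix $\delta$ that raises degree by one and satisfies $\delta^2=0$. Cells of degree 0 are *bits*, and cells of degree 1 are *checks*. The *code* of $E$ is $E^0\cap\ker\delta$. We call $E$ a *resolution* if its cohomology vanishes in degrees 1 and 2. For example, a parity-check matrix of full row rank is a resolution with $E^2=0$.

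A *chain map* is a degree-preserving linear map that commutes with the differentials. An *addition layer* is a map that performs $\xi_\nu\leftarrow\xi_\nu+\xi_\mu$ on disjoint pairs $(\mu,\nu)$ of cells of equal degree. We call $\nu$ the target.

An *information set* $\Omega_E$ is a set of bits such that restriction $\pi:E\to\mathbb F_2^{\Omega_E}$ is bijective on the code. Its elements label the logical bits. Let $\iota$ be the encoding map, so that $\pi\iota=1$, $\delta\iota=0$ and $\pi\delta=0$. A chain map $A:E\to E$ acts on the logical bits by $\bar A=\pi A\iota$.

### 2.2 Homological product codes

The code $Q(E)$ has one qubit for each ordered pair $(\mu,\nu)$ of cells of equal degree. For degree-preserving matrices $A$ and $B$, put
$$X(A)=\prod_{(\mu,\nu)}X_{(\mu,\nu)}^{A_{\mu\nu}},\qquad Z(B)=\prod_{(\mu,\nu)}Z_{(\mu,\nu)}^{B_{\nu\mu}}.$$
These commute exactly when $\operatorname{tr}(AB)=0$. The stabilizer generators are
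$$X(\delta R+R\delta)\quad\text{and}\quad Z(\delta R+R\delta),$$
where $R$ runs over the matrix units that lower degree by one.

This is the homological product of $E$ with its transpose. In the notation of [1, Sec. 2.7.2], the first input has $H_X^{\mathsf T}=\delta|_{E^0}$ and $H_Z=\delta|_{E^1}$, and the second has $X$ and $Z$ exchanged. If $\delta$ is sparse, then $Q(E)$ is LDPC.

**Lemma 2.1 (Logical operators).** *Let $E$ be a resolution with $k$ logical bits. The operator $X(A)$, or $Z(A)$, commutes with all stabilizers exactly when $A$ is a chain map. It is then a stabilizer exactly when $\bar A=0$. The code $Q(E)$ has $k^2$ logical qubits $(\alpha,\beta)\in\Omega_E^2$, with*
$$\overline X_{(\alpha,\beta)}=X(\iota e_\alpha e_\beta^{\mathsf T}\pi),\qquad \overline Z_{(\alpha,\beta)}=Z(\iota e_\beta e_\alpha^{\mathsf T}\pi).$$
*Its distance equals the distance of the code of $E$.*

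*Proof.* We have $\operatorname{tr}(A(\delta R+R\delta))=\operatorname{tr}((A\delta+\delta A)R)$, which gives the first claim.

Call the maps $\delta R+R\delta$, for arbitrary $R$ of degree $-1$, *null-homotopic*. They are chain maps, so the stabilizer generators commute. They form a two-sided ideal among chain maps, have trace zero, and vanish on the code.

As a complex, $E=\operatorname{im}\iota\oplus\ker\pi$, and $\ker\pi$ is exact. An exact complex of vector spaces is contractible, so $1+\iota\pi$ is null-homotopic. Hence every chain map $A$ differs from $\iota\bar A\pi$ by a null-homotopic map. This gives the second claim and the identity $\operatorname{tr}(AB)=\operatorname{tr}(\bar A\bar B)$, from which the logical basis follows.

If $\bar A\neq0$, the image of $A$ contains a nonzero codeword $v$, so $A$ has at least $|v|$ nonzero rows. Conversely, $ve_\beta^{\mathsf T}\pi$ is a nontrivial chain map of weight $|v|$ for every nonzero codeword $v$. ∎

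We call $\alpha$ the *row* and $\beta$ the *column* of the logical qubit $(\alpha,\beta)$.

## 3 Generic bounds and limitations

If permutations of $n$ bits induce all of $\mathrm{GL}_k(\mathbb F_2)$, then $k=O(\sqrt{n\log n})$ [1, Sec. 3.1]. Theorem 1.2 therefore needs some entangling gates. The next bounds show that the word length and depth in Theorems 1.1 and 1.3 have the right order.

**Proposition 3.1.** *Consider stabilizer codes with $K=\Theta(N)$. For any bounded gate set, some logical CZ gate needs a word of length $\Omega(\log N)$. On any fixed bounded-degree graph, some logical Clifford operation needs a Clifford circuit of depth $\Omega(K)$.*

*Proof.* There are $\binom K2$ logical CZ gates and $2^{O(r)}$ words of length at most $r$. There are at least $2^{K^2}$ logical Clifford operations and $2^{O(Nr)}$ Clifford circuits of depth $r$ on the graph. ∎

## 4 Automorphism gadgets and fold-transversal gates

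Throughout this section, $E$ is a resolution.

### 4.1 Automorphism gadgets

Label computational basis states by degree-preserving matrices. For an invertible chain map $u$, define
$$U^{\rm row}_u|A\rangle=|uA\rangle,\qquad U^{\rm col}_u|A\rangle=|Au^{-1}\rangle .$$
These are the two gadgets of [1, Sec. 4.3], written in matrix form.

**Lemma 4.1.** *The gadgets preserve $Q(E)$. They act on the labels of $X(A)Z(B)$ by*
$$U_u^{\rm row}:(A,B)\mapsto(uA,Bu^{-1}),\qquad U_u^{\rm col}:(A,B)\mapsto(Au^{-1},uB). \tag{1}$$
*If $u$ is an addition layer followed by a permutation, both are one-layer gates. If $\bar u$ is a permutation, they send the logical qubit $(\alpha,\beta)$ to $(\bar u\alpha,\beta)$ and $(\alpha,\bar u\beta)$, respectively.*

*Proof.* The action on $A$ is the definition, and the action on $B$ is fixed by preservation of $\operatorname{tr}(AB)$. The stabilizers are preserved because null-homotopic maps form an ideal. An addition layer acts as disjoint CNOTs in every column, or in every row. The logical action is (1) with bars on all matrices. ∎

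### 4.2 Fold-transversal gates

The *fold Hadamard* $F$ applies $H$ to every qubit and exchanges $(\mu,\nu)$ with $(\nu,\mu)$. It exchanges $X(A)$ and $Z(A)$, so it is a one-layer gate. Logically, it applies $H$ to every qubit and exchanges $(\alpha,\beta)$ with $(\beta,\alpha)$.

For chain maps $a$ and $a'$, let $\Phi$ be either of the maps
$$\Phi(A)=aAa\qquad\text{or}\qquad\Phi(A)=aAa'+a'Aa.$$
The bilinear form $\operatorname{tr}(\Phi(A)A')$ is symmetric. Let $V_\Phi$ apply CZ for each off-diagonal pair of ones in its matrix, and $S$ for each diagonal one.

**Lemma 4.2.** *After a Pauli correction, $V_\Phi$ preserves $Q(E)$. Its logical action is given by the same construction applied to $\bar a$ and $\bar a'$. If $a$ and $a'$ are partial permutations, then $V_\Phi$ is a one-layer gate in the first case. The same holds in the second case if $a$ and $a'$ have disjoint sets of nonzero columns.*

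*Proof.* The gate fixes $Z(B)$ and sends $X(A)$ to $X(A)Z(\Phi(A))$, up to a phase. Since $\Phi$ preserves null-homotopic maps, the stabilizer group is preserved up to signs. These signs form a character that is trivial on the $Z$ stabilizers, so a $Z$-type Pauli removes them. The logical action follows from $\overline{aAa'}=\bar a\bar A\bar a'$.

The term $aAa'$ contributes
$$a_{\nu'\mu}\,a'_{\nu\mu'} \tag{2}$$
to the entry of the form between qubits $(\mu,\nu)$ and $(\mu',\nu')$. For partial permutations, each $(\mu,\nu)$ has at most one partner in (2). It has none unless $\mu$ is a nonzero column of $a$. Under the stated hypotheses, every row of the form's matrix thus has weight at most one, so the gates are disjoint. The Pauli correction can be absorbed into them. ∎

## 5 Classical codes with automorphisms

Fix $0<\varepsilon<1/6$. We obtain rate $1-6\varepsilon$, and rescaling $\varepsilon$ then gives the stated theorems.

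### 5.1 Core codes

We start from a standard expander code [19]. Its symmetry group is chosen to be a 2-group, which supplies both independent checks and a long chain of subgroups.

**Lemma 5.1.** *There are a constant $\eta>0$ and a fixed $\rho\times\Delta$ matrix $h_0$, with $\rho\le\varepsilon\Delta$, for which the following holds. There are arbitrarily large 2-groups $G$, with symmetric generating sets $S_0$ of bounded size and diameter $O(\log|G|)$, and elements $\gamma_{ri}\in G$, such that*
$$(hx)_{r,g}=\sum_{i=1}^{\Delta}(h_0)_{ri}\,x_{i,\,g\gamma_{ri}}\qquad(r\in[\rho],\ g\in G) \tag{3}$$
*has full row rank. Its kernel has distance $d_0\ge\eta^2\Delta|G|/2$ and an information set $I\times G$, where $|I|=\Delta-\rho$.*

*Proof.* Let $\Gamma$ be the kernel of $\mathrm{SL}_3(\mathbb Z)\to\mathrm{SL}_3(\mathbb Z/2)$, and let $G$ be its image modulo $2^m$. These are 2-groups of unbounded order. Fix a finite symmetric generating set of $\Gamma$ containing the identity, and let $S_0$ be its image, as a multiset.

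The group $\Gamma$ has property (T), so by Margulis's argument these Cayley graphs form an expander family [20, Ch. 3]. Their diameter is $O(\log|G|)$. Because $S_0$ contains the identity, all nontrivial normalized eigenvalues have absolute value at most some fixed $\lambda<1$.

Choose $0<\eta<1/2$ with binary entropy $H_2(\eta)<\varepsilon/2$. Let $\gamma_1,\dots,\gamma_\Delta$ list all products of $e$ elements of $S_0$, where $e$ is a large constant with $\lambda^e\le\eta/2$. Put $\rho=2\lfloor\varepsilon\Delta/2\rfloor$.

A random $\rho\times\Delta$ matrix has dependent rows with probability at most $2^{\rho-\Delta}$. Its upper or lower half annihilates a nonzero vector of weight below $\eta\Delta$ with probability at most $2\cdot2^{H_2(\eta)\Delta-\rho/2}$. For large $e$ we can fix $h_0$ with neither defect. Set $\gamma_{ri}=1$ in the upper half and $\gamma_{ri}=\gamma_i$ in the lower half.

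*Distance.* View bit $(i,g)$ as an edge from a left vertex $g$ to a right vertex $g\gamma_i^{-1}$. Suppose a nonzero codeword $x$ touches $n_1$ left and $n_2$ right vertices, and put $n_*=\sqrt{n_1n_2}$. Each touched vertex meets at least $\eta\Delta$ edges of $x$. With the expander mixing lemma, this gives
$$\eta\Delta n_*\le|x|\le\Delta\Big(\frac{n_*^2}{|G|}+\frac\eta2n_*\Big).$$
Thus $n_*\ge\eta|G|/2$, and the distance bound follows.

*Rank.* Choose $I$ so that the columns of $h_0$ outside $I$ form an invertible matrix. Consider the square submatrix of $h$ on the columns outside $I\times G$. Its kernel is invariant under left multiplication by $G$. A 2-group acting linearly on a nonzero $\mathbb F_2$-space fixes a nonzero vector, by counting orbits. A fixed vector is constant on each set $\{i\}\times G$, so it would give a kernel vector of the chosen submatrix of $h_0$. Hence the square submatrix of $h$ is invertible, which proves the remaining claims. ∎

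Put $M=\Delta+\rho2^\Delta$ and $t=\lceil8M/\varepsilon\rceil$. The *core* $C$ consists of $t$ disjoint copies of this code. Equivalently, it is given by (3) with $g$ ranging over $\mathcal G=\mathbb Z_t\times G$. It is a resolution with distance $d_0$ and information set $\Omega=I\times\mathcal G$. Left multiplication by $\mathcal G$ gives Tanner graph automorphisms that preserve $\Omega$.

### 5.2 Storing copies of a logical bit

Write $|G|=2^{L-1}$, and choose subgroups $G=G_1>G_2>\dots>G_L=\{1\}$, each of index two in the previous one.

For $1\le j\le L$, define a two-term complex $(D_j,\partial)$. Its bits are the pairs $(i,G_jg)$ with $i\in[\Delta]$. Its checks are the triples $(r,U,G_jg)$, where $U$ is a nonempty subset of even size of the support of row $r$ of $h_0$. Set
$$(\partial y)_{r,U,G_jg}=\sum_{i\in U}y_{i,\,G_jg\gamma_{ri}}.$$
The complex $D_j$ has at most $M2^{j-1}$ cells. Let $D_0$ be a single bit.

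Define $f_j:D_{j-1}\to D_j$ as follows. For $j\ge2$, it copies the value at each coset of $G_{j-1}$ to the two cosets of $G_j$ inside it, on both bits and checks. The map $f_1$ copies the single bit to all bits of $D_1$. These are chain maps, where for $f_1$ we use that each $|U|$ is even. Their row weights are at most one and their column weights are at most $\Delta$.

The checks of $D_L$ are chosen so that any codeword can be written from it in one layer.

**Lemma 5.2.** *Let $v$ be a codeword supported in one of the $t$ copies. There is a partial permutation chain map $\varphi_v:D_L\to C$ that sends the all-ones vector on bits to $v$. Its output on bits is always supported in $\operatorname{supp}v$. All the maps $\varphi_v$ are supported within one sparse matrix.*

*Proof.* Label the cells of that copy by $G$, and put
$$U(r,g)=\{i:(h_0)_{ri}=1,\ v_{i,g\gamma_{ri}}=1\}.$$
This set has even size because $hv=0$. Define
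$$(\varphi_vy)_{i,g}=v_{i,g}\,y_{i,g},\qquad(\varphi_vy)_{r,g}=y_{r,U(r,g),g}.$$
The second expression is read as zero if $U(r,g)$ is empty, and the output is zero on the other copies. For $y$ of degree 0, both $h\varphi_vy$ and $\varphi_v\partial y$ have $(r,g)$ entry $\sum_{i\in U(r,g)}y_{i,g\gamma_{ri}}$. So $\varphi_v$ is a chain map, and it is a partial permutation by inspection. It only connects cells with the same label $g$, and each label is carried by boundedly many cells. ∎

A *layer* $P_j$ is the complex of pairs $(y,z)\in D_j\oplus D_j$, with the degrees in $z$ raised by one, and differential
$$(y,z)\mapsto(\partial y,\ \partial z+y).$$
It is exact, since a cocycle $(y,z)$ is the image of $(z,0)$.

Given heights $\ell:\Omega\to\{0,\dots,L\}$, we attach to each $\omega\in\Omega$ a *tail* consisting of layers $P_1,\dots,P_{\ell(\omega)}$. The resulting complex $T[\ell]$ has coordinates $x\in C$ and $(y_{\omega,j},z_{\omega,j})$. Its differential has components
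$$x\mapsto hx,\qquad y_{\omega,j}\mapsto\partial y_{\omega,j},\qquad z_{\omega,j}\mapsto\partial z_{\omega,j}+y_{\omega,j}+f_jy_{\omega,j-1}, \tag{4}$$
where $y_{\omega,0}=x_\omega$. Here each arrow lists the corresponding component of the output. The differential is sparse, and it squares to zero because the $f_j$ are chain maps.

**Lemma 5.3 (Detaching a layer).** *Let $j=\ell(\omega)\ge1$, and let $\ell'$ be $\ell$ with the height at $\omega$ lowered by one. The substitution*
$$y_{\omega,j}\leftarrow y_{\omega,j}+f_jy_{\omega,j-1}$$
*is a chain isomorphism $T[\ell]\to T[\ell']\oplus P_j$. It is a product of at most $\Delta$ addition layers with no target in the core, and it can be applied to different tails in parallel.*

*Proof.* Put $y'=y_{\omega,j}+f_jy_{\omega,j-1}$. Since $f_j$ is a chain map, (4) becomes $y'\mapsto\partial y'$ and $z_{\omega,j}\mapsto\partial z_{\omega,j}+y'$. No other component involves the top layer, so that layer splits off. The row and column weights of $f_j$ give the number of addition layers. Different tails use disjoint cells. ∎

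Detaching every layer shows that $T[\ell]$ is a resolution. By (4), its codewords are the core codewords $x$, extended by setting every bit of $y_{\omega,j}$ equal to $x_\omega$.

### 5.3 Choosing the heights

Let $\Sigma=S_0\cup\mathbb Z_t$, a symmetric generating set of $\mathcal G$. Let $s\ge2$ be a fixed bound on its size, and let $|g|$ denote word length. Choose an integer $c$ with
$$2^c\ge s^3,\qquad 8Ms\,2^{-c}\le\varepsilon\eta^2/2.$$
Define
$$\ell(i,g)=\max\{0,\ L-c|g|\},\qquad T=T[\ell].$$
The bits $(i,1)\in\Omega$ have height $L$ and are called *ports*. Bits of $\Omega$ with height zero are called *bare*.

**Lemma 5.4.** *For large $G$, the following hold.*

1. *The complex $T$ has at most $(1+2\varepsilon)t\Delta|G|$ cells and at least $(1-\varepsilon)t\Delta|G|$ logical bits.*
2. *Its code has distance between $d_0$ and $(1+\varepsilon)d_0$.*
3. *There are $\zeta_1,\zeta_2,\zeta_3\in\mathcal G$ such that any two bits of $\Omega$ are both sent to bare bits by some $\zeta_j$.*

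*Proof.* A tail at word length $r$ has at most $2M2^{L-cr}=4M|G|2^{-cr}$ cells, and there are at most $\Delta s^r$ such tails. The port tails therefore have at most $4M\Delta|G|$ cells. The other tails have at most
$$4M\Delta|G|\sum_{r\ge1}(s2^{-c})^r\le8M\Delta|G|\,s2^{-c}\le\varepsilon d_0 \tag{5}$$
cells. Since $s2^{-c}\le1/4$, all tails together have at most $8M\Delta|G|\le\varepsilon t\Delta|G|$ cells. The core has at most $(1+\varepsilon)t\Delta|G|$ cells. This proves the first claim.

Every nonzero codeword has weight at least $d_0$ on the core. For the upper bound, take a minimum-weight word in a copy that contains no port, and apply (5).

Let $Y=\{g:c|g|<L\}$. Then $|Y|\le2s^{L/c}\le2\cdot2^{L/3}$, so $2|Y|^2<|\mathcal G|$ for large $L$. At most $|Y|^2$ group elements translate $Y$ onto a set that meets a given translate of $Y$. We can thus choose three pairwise disjoint sets $\zeta_j^{-1}Y$. Any two group elements both lie outside one of them. ∎

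The tails break the permutation symmetry of the core, but a shallow circuit restores it.

**Lemma 5.5 (Shifting the core).** *For each $\sigma\in\Sigma$, there is a chain automorphism $u_\sigma=\theta_m\cdots\theta_1$ of $T$, with $m=2c\Delta+1$. Its middle factor is a permutation of cells that acts on the core as $\sigma$. Every other factor is an addition layer with no target in the core.*

*Proof.* We have $|\ell(\sigma\omega)-\ell(\omega)|\le c$. Define
$$\ell_1(\omega)=\min\{\ell(\omega),\ell(\sigma\omega)\},\qquad\ell_2(\sigma\omega)=\ell_1(\omega).$$
Both $\ell-\ell_1$ and $\ell-\ell_2$ take values in $[0,c]$. For $i=1,2$, at most $c$ parallel rounds of Lemma 5.3 give an isomorphism
$$\Theta_i:T\to T[\ell_i]\oplus\bigoplus_jP_j^{\oplus n_{ij}},\qquad n_{ij}=\#\{\omega:\ell(\omega)\ge j\}-\#\{\omega:\ell_i(\omega)\ge j\}.$$

The function $\ell_2$ is a rearrangement of $\ell_1$, so $n_{1j}=n_{2j}$. Hence a permutation $\Pi$ of cells identifies the two target complexes. It applies $\sigma$ to the core, carries the remaining tail at $\omega$ to $\sigma\omega$, and matches detached layers of equal size. Take $u_\sigma=\Theta_2^{-1}\Pi\Theta_1$, padding with empty layers. ∎

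### 5.4 The input complex

We now reduce the depth to one by including every intermediate stage of each $u_\sigma$ as a summand. Let $T_{\sigma,j}$ have the cells of $T$, with the differential conjugated by $\theta_j\cdots\theta_1$. The conjugating map and its inverse are sparse, so $T_{\sigma,j}$ is a sparse resolution. Restriction to the core identifies its code with that of $C$, so $\Omega$ is an information set.

Let $T_1,T_2,T_3$ be copies of $T$, and define
$$E=T_1\oplus T_2\oplus T_3\oplus\bigoplus_{\sigma\in\Sigma}\ \bigoplus_{0<j<m}T_{\sigma,j}.$$
We call these boundedly many summands *blocks*. Each block has the same numbers of cells and logical bits as $T$. By Lemmas 2.1 and 5.4, $Q(E)$ is an LDPC code with
$$\frac KN\ge\Big(\frac{1-\varepsilon}{1+2\varepsilon}\Big)^2\ge1-6\varepsilon,\qquad d_0\le d\le(1+\varepsilon)d_0,\qquad N=\Theta(|G|^2). \tag{6}$$
In particular, $d=\Theta(\sqrt N)$.

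The *moves* are the following chain automorphisms of $E$, together with the row and column gadgets they define:

- the swaps $T_1\leftrightarrow T_2$ and $T_2\leftrightarrow T_3$;
- for $\sigma\in\Sigma$ and $1\le j\le m$, the exchange $(\xi,\xi')\mapsto(\theta_j^{-1}\xi',\theta_j\xi)$ on $T_{\sigma,j-1}\oplus T_{\sigma,j}$.

Here $T_{\sigma,0}$ means $T_1$, and $T_{\sigma,m}$ means $T_3$. Each move is an involution. It consists of a possibly empty addition layer with no core target, followed by a permutation of order two that sends core bits to core bits.

**Lemma 5.6 (Routing).** *Words of bounded length in the moves induce the following permutations of the logical bits:*

- **(R1)** *any permutation of the blocks, keeping labels in $\Omega$ fixed;*
- **(R2)** *multiplication by any $\sigma\in\Sigma$ in one chosen block and by $\sigma^{-1}$ in another.*

*Proof.* Every move, except those that use a middle factor $\Pi$, exchanges the logical bits of two blocks without changing their labels. These exchanges form a connected graph on the blocks, so they generate (R1).

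A move that uses $\Pi$ exchanges two blocks while multiplying labels by $\sigma$ in one direction and by $\sigma^{-1}$ in the other. Undo the exchange using (R1), and conjugate by (R1), to obtain (R2). ∎

We can therefore shift blocks 1 and 2 independently, letting block 3 absorb the inverse shifts.

From now on, "port" and "bare bit" refer only to blocks 1 and 2.

**Lemma 5.7 (Port maps).** *For each port $p$ and bare bit $\beta$, there is a partial permutation chain map $a_{p\beta}:E\to E$ with $\bar a_{p\beta}=e_\beta e_p^{\mathsf T}$. It reads only the tail of $p$ and writes only to core cells. All these maps are supported within one sparse matrix $J$.*

*Proof.* Let $v$ be the core codeword that encodes $e_\beta$. It is supported in one copy. Define $a_{p\beta}$ by reading $y_{p,L}$, applying $\varphi_v$, and placing the result in the core of the block containing $\beta$.

Reading $y_{p,L}$ is a chain map by (4), and $\varphi_v$ is a chain map by Lemma 5.2. The inclusion of the core commutes with the differentials on any vector that vanishes at all bits carrying a tail. The image of $\varphi_v$ has this property, because $\beta$ is the only information bit in $\operatorname{supp}v$ and $\beta$ is bare. So $a_{p\beta}$ is a chain map.

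On a codeword, $y_{p,L}$ is $x_p$ times the all-ones vector, which is sent to $x_pv$. This gives $\bar a_{p\beta}$. The common sparse support follows from Lemma 5.2, since there are boundedly many ports. ∎

## 6 The logical Clifford group

### 6.1 Generators

Apply Lemma 4.2 and formula (2) to the port maps. For ports $p\ne p'$ and bare bits $\beta,\beta'$, we obtain the one-layer gates
$$\overline S_{(p,\beta)}\quad(a=a_{p\beta}),\qquad\overline{\mathrm{CZ}}_{(p,\beta),(p',\beta')}\quad(a=a_{p\beta'},\ a'=a_{p'\beta}). \tag{7}$$

Fix $g_0\notin Y$, and call the bits $(i,g_0)$ of blocks 1 and 2 *reference bits*. Let $\tau$ be the chain automorphism that adds $T_1$ to $T_2$ cell by cell. The set $\mathcal X$ consists of:

1. the gadgets $U^{\rm row}_u$ and $U_u^{\rm col}$, where $u$ is a move, $\tau$, or $1+a_{p\beta}$ with $\beta$ a reference bit;
2. the fold Hadamard $F$;
3. the gates (7) whose columns are reference bits.

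Both $\tau$ and $1+a_{p\beta}$ are addition layers. Thus $\mathcal X$ is a bounded set of one-layer gates, each of which is its own inverse up to Paulis.

*Proof of Theorem 1.1.* The code parameters are given by (6).

Take two logical bits in different blocks. By Lemma 5.6 and the diameter bound, $O(\log N)$ moves bring them to ports in blocks 1 and 2. The same holds with a reference bit as the destination of either one. Row and column gadgets perform this routing independently on the two indices of a logical qubit.

Conjugating (7) by these words gives $\overline S$ on any logical qubit. It also gives $\overline{\mathrm{CZ}}$ on any *separated* pair, meaning a pair whose rows lie in different blocks and whose columns lie in different blocks.

The gate $F\overline S_{(\beta,\alpha)}F$ is $HSH$ on $(\alpha,\beta)$. Together with $S$, it generates all single-qubit Clifford gates there. We therefore have all two-qubit Clifford gates on separated pairs, including SWAP.

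There are at least three blocks, so any two logical qubits are both separated from some third one. Swapping with that third qubit handles an arbitrary pair. Every construction above uses $O(\log N)$ generators. ∎

*Proof of Theorem 1.2.* The map $1+a_{p\beta}$ induces the transvection $1+e_\beta e_p^{\mathsf T}$. Conjugating by moves gives $1+e_\beta e_\alpha^{\mathsf T}$ for all $\alpha,\beta$ in different blocks. If $\alpha\neq\beta$ share a block, choose $\omega$ in another block and take the commutator of $1+e_\beta e_\omega^{\mathsf T}$ and $1+e_\omega e_\alpha^{\mathsf T}$.

These transvections generate $\mathrm{GL}_k(\mathbb F_2)$. The row and column gadgets act by $\bar A\mapsto\bar u\bar A\bar u'^{-1}$. This action of the product group is faithful, because $1$ is the only invertible scalar. ∎

### 6.2 Compilation

A *phase step* is any product of the gates (7), with arbitrary bare columns.

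**Lemma 6.1.** *Every phase step is, up to Paulis, a circuit of $S$ and CZ gates on one fixed bounded-degree graph. It therefore has bounded depth.*

*Proof.* Multiplying these gates adds their bilinear forms modulo two. By (2), qubits $(\mu,\nu)$ and $(\mu',\nu')$ can be coupled only if $J_{\nu'\mu}=J_{\nu\mu'}=1$. This graph has bounded degree, and an edge coloring schedules the gates. ∎

*Proof of Theorem 1.3.* A *step* is a gate of $\mathcal X$ or a phase step. The permutation in each generator is one layer of SWAPs. Hence all steps have bounded depth on one bounded-degree graph. It remains to show that $O(K)$ steps suffice.

*CZ gates between different row blocks.* Fix blocks $b\ne b'$. Consider any logical CZ circuit between qubits with rows in $b$ and qubits with rows in $b'$.

By Lemmas 5.4 and 5.6, there is a bounded list of words in the column moves, each of length $O(\log N)$, such that every pair of columns is sent to bare bits by some word in the list. Each word brings two blocks to positions 1 and 2 and then multiplies both by one $\zeta_j$. Assign each CZ gate to a suitable word, and treat the words one at a time.

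Apply the column word, and bring the row blocks $b,b'$ to positions 1 and 2. Traverse a spanning tree of the Cayley graph of $\mathcal G\times\mathcal G$ in depth-first order. Implement each tree edge by (R2) on the rows, with block 3 absorbing the inverse, and undo it when backtracking.

At the vertex $(g,g')$, the ports hold the original rows $(i,g^{-1})$ of $b$ and $(i',g'^{-1})$ of $b'$, for all $i,i'\in I$. On the first visit, apply all assigned CZ gates between these rows as one phase step. At the end, undo the initial routing. This takes $O(|\mathcal G|^2)=O(K)$ steps. The same procedure applies any pattern of $S$ gates.

*CZ gates within a row block.* Bring that block to position 1. Let $x_1$ and $x_2$ be the computational basis labels of the logical qubits with rows in blocks 1 and 2. We can already apply $(-1)^{x_1^{\mathsf T}Wx_2}$ for any matrix $W$. Conjugating by $U_\tau^{\rm row}$ gives $(-1)^{x_1^{\mathsf T}W(x_1+x_2)}$. The product of the two is $(-1)^{x_1^{\mathsf T}Wx_1}$, an arbitrary CZ circuit on that block.

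There are boundedly many blocks, so every diagonal logical Clifford operation takes $O(K)$ steps. Conjugation by $F$ gives those that are diagonal in the $X$ basis.

*General operations.* In symplectic form, these two classes are
$$\mathsf U(W)=\begin{pmatrix}1&W\\0&1\end{pmatrix},\qquad\mathsf L(W)=\begin{pmatrix}1&0\\W&1\end{pmatrix},\qquad W=W^{\mathsf T}.$$
Every Clifford operation is a product of eleven stages, each consisting only of $H$, only of $S$, or only of CNOT gates [21]. An $S$ stage is diagonal. An $H$ stage is $\mathsf U(W)\mathsf L(W)\mathsf U(W)$ for a diagonal $W$.

For symmetric invertible $W$,
$$\mathsf U(W)\mathsf L(W^{-1})\mathsf U(W)=\begin{pmatrix}0&W\\W^{-1}&0\end{pmatrix}.$$
The product of two such matrices is $\operatorname{diag}(W_1W_2^{-1},W_1^{-1}W_2)$. Every invertible matrix over a field is a product of two symmetric invertible matrices [22], so this covers every CNOT stage. A bounded number of diagonal operations therefore suffices. ∎

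## 7 Fault tolerance of the gadgets

We use the noise model of [1, Sec. 5]. A fault is a Pauli error on one qubit or on the support of one gate, and permutations do not spread errors. The *effective distance* of a circuit is the least number of faults whose combined effect at the output is a nontrivial logical operator.

*Proof of Theorem 1.4.* In a one-layer gate, each fault ends on at most two qubits, which gives the bound $d/2$. In a phase step, a fault spreads only to neighbors in the graph of Lemma 6.1, which gives $\Omega(d)$.

For the last claim, let $\|A\|$ be the number of core bits, over all blocks, that index nonzero rows of $A$. Give the error $X(A)Z(B)$ the size $\max\{\|A\|,\|B\|\}$. This size is subadditive.

The addition layer of a move has no core target, and its permutation preserves the set of core bits. Left multiplication by either one therefore preserves $\|\cdot\|$. Right multiplication by an invertible matrix preserves the set of nonzero rows. By (1), both parts of every move preserve the size of an error. So does $F$, which exchanges $A$ and $B$.

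A single-qubit fault has size at most one. A CNOT in a row move acts on qubits $(\mu,\chi)$ and $(\nu,\chi)$, where the target cell $\nu$ is not in the core. A fault on it has $A$ supported in rows $\mu,\nu$ and $B$ supported in row $\chi$, so it also has size at most one. Column moves are symmetric. Hence $r$ faults produce an error of size at most $r$.

For a nontrivial logical operator, the image of $A$ or of $B$ contains a nonzero codeword. That codeword has at least $d_0$ nonzero core bits, so the operator has size at least $d_0$. By (6), $r\ge d_0\ge(1-\varepsilon)d$. ∎
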